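\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\gso}{\mathfrak{so}}
\newcommand{\gsp}{\mathfrak{sp}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rad}{rad}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title{Braids inside the Birman-Wenzl-Murakami algebra for arbitrary parameters}
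\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We find exactly for which parameters $s,\al$ the braid groups satisfy, inside the Birman-Wenzl-Murakami algebras, the density theorem known for generic parameters. For all these values we compute the Zariski closure in the algebra itself, semisimple or not. The other values form a few explicit curves and a finite set. On these curves we determine the closure of the irreducible representations, except at finitely many points.

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $0$ and closures are Zariski closures. Let $\si_1,\dots,\si_{n-1}$ be the Artin generators of the braid group $B_n$, let $B_n'$ be its commutator subgroup and $\epsilon$ its sign character. Fix $s,\al\in K^\times$ with $s^2\neq1$, and put $e_i=1-(\si_i-\si_i^{-1})/(s-s^{-1})$. The Birman-Wenzl-Murakami algebra $A_n=BMW_n(s,\al)$ is $KB_n$ modulo the relations
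$$
(\si_i-s)(\si_i+s^{-1})(\si_i-\al^{-1})=0,\qquad e_i\si_j^{\pm1}e_i=\al^{\pm1}e_i\quad(|i-j|=1).
$$
Our signs are those of \cite{EN,RS}. Killing $e_1$ gives a surjection $\pi$ onto the Iwahori-Hecke algebra $H_n=H_n(s)$. We write $G_0$ for the closure of $B_n'$ in $H_n^\times$.

Marin \cite{MA}, continuing \cite{MA1,MA2}, proved that $B_n'$ is dense in $G_0\times\prod\SL(V)$, where $V$ runs over the simple $A_n$-modules that do not factor through $H_n$. He assumes that $s,\al$ are algebraically independent, or that $s$ is generic and $\al=s^m$ with $m$ outside a finite set depending on $n$. We determine the exact range of this statement. Call $(s,\al)$ \emph{exceptional} in the following cases:
\begin{itemize}
\item[(E1)] $\al^2=-1$;
\item[(E2)] $\al\in\{s,-s^{-1}\}$;
\item[(E3)] $\al\in\{s^3,-s^{-3}\}$;
\item[(E4)] $\al\in\{-s^3,s^{-3}\}$ and $s^4$ has order $2$, $4$, $6$ or $10$;
\item[(E5)] $\al\in\{-s^5,s^{-5}\}$ and $s^2$ has order $14$.
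\end{itemize}

\begin{theo}\label{main}
The following are equivalent.
\begin{itemize}
\item[(i)] The pair $(s,\al)$ is not exceptional.
\item[(ii)] For every $n$, the closure of $B_n'$ in $A_n^\times$ is $\{x\in(A_n^\times,A_n^\times)\mid \pi(x)\in G_0\}$.
\item[(iii)] For every $n$ and all pairwise non-isomorphic simple $A_n$-modules $V_1,\dots,V_k$ not factoring through $H_n$, the image of $B_n'$ is dense in $G_0\times\SL(V_1)\times\dots\times\SL(V_k)$.
\end{itemize}
\end{theo}

Roots of unity are allowed and $A_n$ need not be semisimple. Statement (ii) includes the unipotent radical of the closure, which (iii) does not see. For $\al=s^m$ with $s$ not a root of unity, only $m=1$ and $m=3$ are excluded, whatever $n$ is. Under (i), the whole of $B_n$ is dense in $\GL(V_i)$ exactly when $\det(\si_1|V_i)$ has infinite order. If moreover $K=\mathbb C$ and $V_i$ is unitarizable, then $B_n'$ is dense in $\mathrm{SU}(V_i)$ for the usual topology.

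It remains to see what happens on the exceptional curves. The modules $Y_n$ and $U\boxtimes W$ below are defined in \S\ref{examples}.

\begin{theo}\label{curves}
Let $(s,\al)$ be exceptional, and assume that $s^2$ is not a root of unity of order $\leq34$. Replacing $s$ by $-s^{-1}$ if necessary, we have $\al^2=-1$, $\al=s$ or $\al=s^3$. Let $n\geq3$ and let $V$ be a simple $A_n$-module not factoring through $H_n$. The closure $G(V)$ of $B_n'$ in $\GL(V)$ is $\SL(V)$, except in the following cases.
\begin{itemize}
\item[(a)] $\al^2=-1$ and $V\simeq V^*\otimes\epsilon$. Then $G(V)$ is $\SO(V)$ or $\Sp(V)$, for the form defined by this isomorphism.
\item[(b)] $\al=s$ and $V$ is a constituent of the monomial module $Y_n$. Then the pure braid group acts diagonally.
\item[(c)] $\al=s^3$ and $V$ is a constituent of $U\boxtimes W$ for simple Temperley-Lieb modules $U,W$. If $U\not\simeq W$, then $V=U\otimes W$ and $G(V)$ is the image of $\SL(U)\times\SL(W)$. Otherwise $V$ is $S^2U$ or $\Lambda^2U$, and $G(V)$ is the image of $\SL(U)$.
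\end{itemize}
Let $V_0$ be a direct sum of $H_n$-modules and modules of type {\rm(b)} or {\rm(c)}. Let $V_1,\dots,V_k$ be simple modules of none of these kinds, such that $V_i$ is isomorphic neither to $V_j$ nor to $V_j^*\otimes\epsilon$ for $i\neq j$. Then $G(V_0\oplus\dots\oplus V_k)=G(V_0)\times\dots\times G(V_k)$.
\end{theo}

Together, the two theorems give the closure of every simple module not factoring through $H_n$, for all $n$, outside a finite set of pairs $(s,\al)$ independent of $n$. We do not compute the closures at these last pairs, nor the unipotent radical for exceptional parameters. As in the main theorem of \cite{MA}, the group $G_0$ is taken as given.

Several non-generic cases were known. For the Hecke algebra, Freedman, Larsen and Wang \cite{FLW} treated the unitary representations at roots of unity, and Brunat, Magaard and Marin \cite{BMM} the semisimple case over finite fields. Kuperberg \cite{KU} computed the Zariski closures of the Jones representations. The closest work is that of Larsen, Rowell and Wang \cite{LRW}. They classify the irreducible groups, infinite modulo the center, generated by a conjugacy class with three eigenvalues satisfying a no-cycle condition. This gives $\SL(V)$ for a single such module when the eigenvalues are not in geometric progression, and they apply it to the unitary BMW representations at roots of unity. The unitary modules of type (c) were studied by Larsen and Rowell \cite{LR}, and the finite images of $B_3$ by Rowell and Tuba \cite{RT}.

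Our proofs use neither associators nor the classification of \cite{LRW}. A few idempotents coming from three strands grade the Lie algebra of the closure, and we show that the graded pieces span an associative algebra, which is then an ideal of $A_n$. Recovering an associative algebra from a graded Lie algebra is an idea found in Berman and Moody \cite{BM} and, in a form close to \S\ref{irr}, in Baranov and Zalesskii \cite{BZ}. Lemma \ref{simple} adapts an argument of \cite{FLW,LRW}.

\section{Representations of the BMW algebra}

\subsection{Standard facts}\label{facts}
References for this subsection are \cite{BW,MW,EN,RS}. Let $I_n=\ker\pi=A_ne_1A_n$ and $X=\{s,-s^{-1},\al^{-1}\}$. The algebra $A_n$ is unchanged by $s\mapsto-s^{-1}$, and it has an anti-automorphism fixing every $\si_i$. It is a specialization of a free algebra over $\mathbb Z[s^{\pm1},\al^{\pm1},(s-s^{-1})^{-1}]$. The generic fibre is split semisimple, with simple modules indexed by the partitions of $n,n-2,n-4,\dots$ We have $\si_ie_i=\al^{-1}e_i$, $e_ie_{i\pm1}e_i=e_i$ and $e_i^2=\delta e_i$, where
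$$\delta=1+\frac{\al-\al^{-1}}{s-s^{-1}}.$$
Note that $\delta=0$ if and only if $\al\in\{s^{-1},-s\}$.

For $n\geq3$, the elements $\si_3,\dots,\si_{n-1}$ generate a copy of $A_{n-2}$, and $e_1A_ne_1=e_1A_{n-2}$. The element $e_1e_2$ is idempotent, and $x\mapsto xe_1e_2$ identifies $A_{n-2}$ with $e_1e_2A_ne_1e_2$. Hence $V\mapsto e_1V=e_1e_2V$ is an exact functor. It induces a bijection from the simple $A_n$-modules not factoring through $H_n$ to the simple $A_{n-2}$-modules. If $\delta\neq0$ this also holds for $n=2$. Iterating, we then attach to each simple module $V$ a simple $H_m$-module, with $m\equiv n \bmod 2$. We call it the \emph{core} of $V$. It determines $V$.

For each partition $\la$ of $n-2f$ there is a cell module $S_n(\la)$. For $f=0$ it is a Specht module of $H_n$, which we denote by $\la$; here $\si_i$ acts on $[n]$ by $s$. For $f\geq1$ and $\delta\neq0$ we have $e_1S_n(\la)\simeq S_{n-2}(\la)$. The restriction of $S_n(\la)$ to $A_{n-1}$ is filtered by the cell modules $S_{n-1}(\mu)$, where $\mu$ differs from $\la$ by one box. The full twist $z_n=(\si_1\cdots\si_{n-1})^n$ acts on $S_n(\la)$ by
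\begin{equation}\label{twist}
s^{2c(\la)}\al^{-2f},
\end{equation}
where $c(\la)$ is the sum of the contents of the boxes of $\la$.

The module $\Delta=S_3([1])=A_3e_1$ has basis $e_1,\si_2e_1,e_2e_1$, and the eigenvalues of $\si_1$ on it are $s,-s^{-1},\al^{-1}$. Its invariant form has Gram matrix (see \cite[\S3]{EN})
$$
\begin{pmatrix}\delta&\al&1\\ \al&\delta+(s-s^{-1})(\al-\al^{-1})&\al^{-1}\\1&\al^{-1}&\delta\end{pmatrix},
$$
with determinant $(\delta-1)^2(\delta+s^2+s^{-2})$. So $\Delta$ is simple if and only if $\al\notin\{\pm1,-s^3,s^{-3}\}$. In that case the $9$-dimensional ideal $I_3$ is isomorphic to $\End(\Delta)$, and $A_3=I_3\times H_3$.

\subsection{Three families of modules}\label{examples}
Let $TL_n(d)$ be the Temperley-Lieb algebra, with generators $u_i$ such that $u_i^2=du_i$ and $u_iu_{i\pm1}u_i=u_i$. For $d\neq0$ the functor $U\mapsto u_1U$ is exact, and every simple $TL_{n-2}(d)$-module is the image of a simple module. The following constructions are classical, and the relations are immediate to check.
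\begin{itemize}
\item If $\al=-s^3$, then $\si_i\mapsto s+s^{-1}u_i$ maps $A_n$ onto $TL_n(-s^2-s^{-2})$, and $e_i\mapsto u_i$.
\item The map $\si_i\mapsto s+u_i$ makes $TL_n(-s-s^{-1})$ a quotient of $H_n$. If $\al=s^3$ and $U,W$ are modules over this quotient, let $U\boxtimes W$ be $U\otimes W$ with $\si_i$ acting by $s^{-1}(s+u_i)\otimes(s+u_i)$. This is an $A_n$-module on which $e_i=u_i\otimes u_i$.
\item If $\al=s$, let $Y_n=(Kv_{1}\oplus Kv_{-1})^{\otimes n}$, with $\si_i$ acting on two adjacent factors by $v_a\otimes v_b\mapsto s^{ab}v_b\otimes v_a$. This is an $A_n$-module on which pure braids are diagonal, and $e_1Y_n\simeq Y_{n-2}$.
\end{itemize}

We write $\g=\g_n\subset A_n$ for the Lie algebra of the closure of $B_n'$ in $A_n^\times$, and $\g(V)$ for its image in $\End(V)$. It is stable under conjugation by $B_n$ and under the anti-automorphism of $A_n$.

\section{Lie algebras and idempotents}

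\begin{lemma}\label{peirce}
In an associative algebra $B$, let $(f_i)$ be a finite family of orthogonal idempotents, and for $i\neq j$ let $R_{ij}\subset f_iBf_j$ be subspaces. Assume that $R_{ij}R_{jk}\subset R_{ik}$ for distinct $i,j,k$, and that $R_{ij}\subset\sum_{k\neq i,j}R_{ik}R_{kj}$. Then $R=\sum R_{ij}+\sum R_{ij}R_{ji}$ is a subalgebra, not necessarily unital, and $f_iRf_j=R_{ij}$ for $i\neq j$.
\end{lemma}
\begin{proof}
It suffices to show that $R_{ij}R_{ji}R_{il}\subset R_{il}$ and $R_{li}R_{ij}R_{ji}\subset R_{li}$. For $l\neq j$, apply the first hypothesis twice. For $l=j$, we get from this
$$R_{ij}R_{ji}R_{ij}\subset\sum_kR_{ij}R_{ji}R_{ik}R_{kj}\subset\sum_kR_{ik}R_{kj}\subset R_{ij}.\qedhere$$
\end{proof}

We will also use the identity $[xy,c]=[x,yc]+[y,cx]$. It shows that
\begin{equation}\label{gen}
[R,R]=\sum_{x\in E}[x,R]\quad\text{if $E$ generates the associative algebra $R$.}
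\end{equation}

\begin{prop}\label{klein}
Let $V=V_1\oplus V_2\oplus V_3$ with all $V_i\neq0$, and let $f_i$ be the projectors. Let $\h\subset\gsl(V)$ be a simple Lie algebra acting irreducibly and normalized by the involutions $t_i=1-2f_i$. Then $\h$ is $\gsl(V)$, $\gso(V)$ or $\gsp(V)$.
\end{prop}
\begin{proof}
Suppose first that $\h$ preserves a nonzero bilinear form. The form is then nondegenerate, symmetric or alternating, and unique up to a scalar. Let $B=\End(V)$, with the adjoint involution $*$. By uniqueness $t_i^*=\pm t_i$, and the three signs have product $1$ because $t_1t_2t_3=-1$. If two of them were negative, say $f_1^*=1-f_1$ and $f_2^*=1-f_2$, we would get $0=(f_2f_1)^*=f_3$. Thus $f_i^*=f_i$ for all $i$.

If there is no invariant form, let $B=\End(V)\times\End(V)^{op}$ with the exchange involution. Embed $\h$ by $x\mapsto(x,-x)$, and write $f_i$ for $(f_i,f_i)$. In both cases $\h$ lies in $B^-=\{x\mid x^*=-x\}$, and it generates $B$ by the density theorem.

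The $t_i$ decompose $\h$ as $\h_0\oplus\h_{12}\oplus\h_{13}\oplus\h_{23}$, with $\h_0\subset\sum f_iBf_i$ and
$$\h_{ij}=\h_{ji}=\{x-x^*\mid x\in R_{ij}\},\qquad R_{ij}=f_i\h f_j.$$
Let $i,j,k$ be distinct. The $(-1)$-eigenspace $\m=\h_{ij}+\h_{jk}$ of $\Ad t_j$ is nonzero by irreducibility. So the ideal $\m+[\m,\m]$ is $\h$. Hence $\h_{ik}=[\h_{ij},\h_{jk}]$, and applying $f_i(\cdot)f_k$ gives $R_{ik}=R_{ij}R_{jk}$.

The algebra $R$ of lemma \ref{peirce} contains $\m$, hence $\h$. Therefore $R=B$ and $R_{ij}=f_iBf_j$. So $\m$ is the whole $(-1)$-eigenspace of $\Ad t_j$ on $B^-$, and $\h=\m+[\m,\m]$ is an ideal of $B^-$. Since $B^-$ is $\mathfrak{gl}(V)$, $\gso(V)$ or $\gsp(V)$, the claim follows.
\end{proof}

The involutions will come from the following remark. Suppose that $g$ normalizes $\h$, and that $t$ acts by a scalar $t_x\neq0$ on the generalized $x$-eigenspace of $g$, for each $x$. Then
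\begin{equation}\label{ratio}
\text{$t$ normalizes $\h$ as soon as $t_x/t_y$ depends only on $x/y$,}
\end{equation}
because $\Ad t$ is then a polynomial in $\Ad g$. We say that $a,b,c$ are \emph{in geometric progression} if, in some order, $b^2=ac$. The next statement is a variant of the last assertion of \cite[theorem 3.3]{LRW}.

\begin{cor}\label{three}
Let $\h\subset\gsl(V)$ be simple and irreducible. If $\h$ is normalized by an element $g$ having exactly three eigenvalues, not in geometric progression, then $\h=\gsl(V)$.
\end{cor}
\begin{proof}
The only possible coincidence between ratios of distinct eigenvalues is $x/y=y/x$. So \eqref{ratio} holds for all choices of signs $t_x$, and proposition \ref{klein} applies. If $\h$ were $\gso(V)$ or $\gsp(V)$, the spectrum of $g$ would be stable under some map $x\mapsto c/x$. It would then be a geometric progression.
\end{proof}

Recall that an irreducible representation is \emph{primitive} if it is not a direct sum of two or more nonzero subspaces permuted by the group. An operator that permutes subspaces along a $k$-cycle has a coset of the group $\mu_k$ of $k$-th roots of unity in its spectrum.

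\begin{lemma}\label{simple}
Let $V$ be a primitive representation of $B_n$ whose image is infinite modulo scalars. Assume that $\si_1$ is diagonalizable with exactly three eigenvalues, which do not form a coset of $\mu_3$. Then one of the following holds.
\begin{enumerate}
\item The Lie algebra of the closure of $B_n'$ is simple and acts irreducibly.
\item $V\simeq U\otimes W$, where $U,W$ are representations of $B_n$ on which $\si_1$ has spectra $\{a,ay\}$ and $\{b,by\}$, with $y\neq\pm1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The closure $G$ of $B_n$ is reductive. By Clifford theory its normal subgroups act isotypically. So $G^\circ$ is, up to scalars, a nontrivial semisimple group, whose Lie algebra is that of the closure of $B_n'$. Write $V=U_1\otimes\dots\otimes U_t\otimes U_0$, where $U_1,\dots,U_t$ are simple modules over the simple factors and $U_0$ is the multiplicity space. The group $G$ permutes $U_1,\dots,U_t$.

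Suppose that $\si_1$ has a cycle of length $k\geq2$ on these factors. Its spectrum then contains a coset of $\mu_k$, so $k=2$. On the corresponding $U\otimes U$ it acts, for a suitable identification of the two factors, by $v\otimes w\mapsto hw\otimes v$, with $h$ diagonalizable. Two distinct eigenvalues $x,x'$ of $h$ would give four distinct eigenvalues $x,x',\pm\sqrt{xx'}$. So $h$ is scalar, and the spectrum of $\si_1$ on $V$ is stable under $-1$. This is impossible for three eigenvalues. Hence $\si_1$ and its conjugates fix every factor.

If (1) fails, then $V=U\otimes W$ is a product of irreducible projective representations of dimension $\geq2$. On each of them $\si_1$ has at least two eigenvalues. If it had three on one factor, they would form a coset of $\mu_3$. So the spectra are as in (2). Lift each $\si_i$ to the operator on $U$ with spectrum $\{a,ay\}$, which is unique since $y\neq-1$. Each braid relation says that a conjugate of a generator is a generator, so the lifts satisfy these relations. The same applies to $W$.
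\end{proof}

\section{Three strands}

\begin{lemma}\label{two}
Suppose that an irreducible subgroup of $\GL_2(K)$ is generated by diagonalizable elements whose eigenvalue ratios are not roots of unity of order $\leq5$. Then its closure contains $\SL_2(K)$.
\end{lemma}
\begin{proof}
A proper irreducible closed subgroup of $\PGL_2$ is $\mathfrak A_4$, $\mathfrak S_4$, $\mathfrak A_5$, or lies in the normalizer of a torus. In each case its elements of order $>5$ lie in one torus.
\end{proof}

Direct substitution shows that $X$ is in geometric progression exactly in cases (E1) and (E3), and that it contains two opposite elements exactly in case (E2). It is proportional to $\{\zeta,\zeta^2,\zeta^4\}$, with $\zeta$ of order $7$, exactly in case (E5).

\begin{prop}\label{B3}
Assume that $\Delta$ is simple.
\begin{enumerate}
\item If $\Delta$ is primitive with finite projective image, then $\si_1$ has projective order $\leq7$.
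\item If $(s,\al)$ is not exceptional, then $\g_3$ contains $[I_3,I_3]\simeq\gsl_3$.
\end{enumerate}
\end{prop}
\begin{proof}
The projective image of $B_3$ is generated by elements of orders $2$ and $3$ whose product is the image of $\si_1$. Let $k$ be the order of that image. If $k\leq5$, the group has order at most $60$.

By \cite{BL}, the finite primitive subgroups of $\PGL_3$ are $\mathfrak A_5\subset\SO_3$, $\mathfrak A_6$, $\PSL_2(7)$, and three groups of orders $36$, $72$, $216$. The last three map onto $\mathbb Z/4$, $Q_8$ and $\SL_2(3)$. These quotients have a unique involution, so they are not generated by an involution and an element of order dividing $3$. The group $\mathfrak A_6$ has no element of order $>5$, so it does not occur either. For $\PSL_2(7)$ we must have $k=7$, and then (E5) holds. This proves (1); compare \cite{RT}.

Now let $(s,\al)$ be non-exceptional. If $\Delta$ were imprimitive, $X$ would contain two opposite elements or be a coset of $\mu_3$, which is a geometric progression. If the image were in $K^\times\SO_3$, then $X$ would again be a geometric progression. So $\Delta$ is primitive with infinite projective image. The identity component of the closure is then irreducible, and its derived group is not $\SO_3$, so it is $\SL_3$. Thus a Levi subalgebra of $\g_3$ has a factor $\gsl_3$ mapping onto $\gsl(\Delta)$. This factor maps to $0$ in $H_3$, whose simple modules have dimension $\leq2$. Hence it is $[I_3,I_3]$.
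\end{proof}

\section{Proof of theorem \ref{main}}

For $n\leq2$ there is nothing to prove, so let $n\geq3$, $A=A_n$ and $I=I_n$. In \S\ref{irr} and \S\ref{red} we assume (i) and prove that
\begin{equation}\label{goal}
[I,I]\subset\g.
\end{equation}

\subsection{The case where $\Delta$ is simple}\label{irr}
Put $M=I_3\simeq\End(\Delta)$, with matrix units $E_{ij}$ for $1\leq i,j\leq3$. Let $f_i=E_{ii}$ and $f_0=1-f_1-f_2-f_3$. By proposition \ref{B3}, $\g$ contains $[M,M]$. The diagonal Cartan subalgebra of $[M,M]$ acts on the twelve spaces $f_iAf_j$, $i\neq j$, by distinct nonzero weights. Hence $R_{ij}=f_i\g f_j$ lies in $\g$.

For distinct $i,j,k$ we have $R_{ij}R_{jk}=[R_{ij},R_{jk}]\subset R_{ik}$. Let $x\in R_{ij}$ and choose $k\notin\{0,i,j\}$. Then $x=E_{ik}(E_{ki}x)$ if $i\neq0$, and $x=(xE_{jk})E_{kj}$ if $i=0$. So lemma \ref{peirce} applies, and gives an algebra $R$ with $M\subset R\subset I$. It is generated by
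$$\h=\sum R_{ij}+\sum[R_{ij},R_{ji}],$$
which is the ideal of $\g$ generated by $[M,M]$. By \eqref{gen}, $[R,R]\subset\h$. It remains to prove that $R=I$.

We first show that $R$ is stable under conjugation by $B_n$. Since $M=[M,M]+Kf_1$, we have $[e_1,\g]\subset\h$. Since $[e_1,[M,M]]$ is a nonzero subspace of the simple Lie algebra $[M,M]$, the ideal $\h$ is also generated by $[e_1,\g]$. Now $\si_2$ normalizes $M$, and every other $\si_i$ commutes with $e_1$. So $B_n$ normalizes $\h$, and hence $R$.

Next, $\si_ie_1\in R$ for all $i$. For $i\leq2$ this element lies in $M$. For $i=3$ we have
$$\si_3e_1=e_1(\si_3e_2)e_1,$$
and $\si_3e_2$ lies in the conjugate of $M$ by $\si_1\si_2\si_3$. The case $i>3$ follows by conjugation in $\langle\si_3,\dots,\si_{n-1}\rangle$.

Finally, each $R_{ij}$ lies in $MR$ or $RM$, and $M=Me_1M$. So $R=Re_1R$, and $\si_iR=R\si_ie_1R\subset R$. Thus $R$ is a left ideal stable under conjugation, hence a two-sided ideal. It contains $e_1$, so $R=I$.

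\subsection{The case where $\Delta$ is not simple}\label{red}
Replacing $s$ by $-s^{-1}$ if necessary, we are in one of two situations:
\begin{itemize}
\item $\al=\pm1$ and $s^6\neq1$. Then $\delta=1$.
\item $\al=-s^3$ and the order of $s^4$ is not $1,2,3,4,6$ or $10$. Then $\delta=-s^2-s^{-2}$ and $\delta^2\notin\{0,1,2\}$.
\end{itemize}
Indeed, the omitted values fall under (E1)--(E4). Put $P=e_1/\delta$, $\m_+=(1-P)AP$ and $\m_-=PA(1-P)$.

The eigenvalues of $\Ad\si_1$ lie in $\{s\al,-s^{-1}\al\}$ on $\m_+$, in the set of inverses on $\m_-$, and in $\{1,-s^{\pm2}\}$ on the centralizer of $P$. These three sets are disjoint, because $\delta\neq0$ and (E1)--(E3) fail. Hence $[P,\g]\subset\g$, and $\uu=(1-P)\g P$ lies in $\g$. We will prove that $\uu=\m_+$.

\medskip\noindent\emph{Step 1: $n=3$.} Here $\Delta=AP$ is generated by the line $P\Delta=KP$. So it has a unique maximal submodule $\Delta_0$, which is the radical of its form.

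If $\al=\pm1$, the Gram matrix has rank $1$, so $\dim\Delta_0=2$. This module is simple, because $z_3$ acts by $1$ on $\Delta$ and by $s^{\pm6}$ on the characters of $H_3$. If $\al=-s^3$, the Gram matrix has rank $2$, and $\Delta/\Delta_0$ is the simple Temperley-Lieb module of dimension $2$.

In both cases $\Delta$ is a non-split extension of two simple modules, so the closure of $B_3$ in $\GL(\Delta)$ is not reductive. Its unipotent radical is given by a nonzero submodule of the simple $2$-dimensional module $\Hom(\Delta/\Delta_0,\Delta_0)$, hence by the whole of it. This radical lies in the derived group. Therefore $\g P\supset\Delta_0$.

If $\al=-s^3$, the eigenvalue ratio of $\si_1$ on $\Delta/\Delta_0$ is $-s^4$, which does not have order $\leq5$. So $\g(\Delta/\Delta_0)=\gsl_2$ by lemma \ref{two}. In both cases $KP+\g P=\Delta$, that is, $\uu=\m_+$. By the anti-automorphism, $\m_-\subset\g$ too. Since $I_3=KP+\m_++\m_-+\m_+\m_-$ and $\m_-\m_+\subset KP$, we obtain
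\begin{equation}\label{I3}
I_3\subset KP+\g_3.
\end{equation}
Consequently, for every $n$, we have $[y,\g]\subset\g$ whenever $y$ lies in a $B_n$-conjugate of $I_3$.

\medskip\noindent\emph{Step 2: $\uu$ is a right $PAP$-module.} We may assume $n\geq4$. Consider the following operators on $\m_+$:
$$\theta(x)=x\si_3,\qquad D(x)=\si_3x\si_3^{-1},\qquad T(x)=(1-P)e_2x.$$
The operator $\theta$ commutes with $D$ and $T$, and it satisfies a monic cubic equation. We have $T^2=(\delta-\delta^{-1})T$. Let $\mathcal A$ be the algebra of those elements of $K\langle\theta,D,T\rangle$ that preserve $\uu$. It contains $D^{\pm1}$.

For $k\in\mathbb Z$, the element $y=\si_3^ke_2$ lies in a conjugate of $I_3$. For $x\in\uu$ we therefore have
$$\uu\ni(1-P)[y,x]P=\si_3^kT(x)-\delta^{-1}x\si_3^k=\delta^{-1}\theta^ka_k(x),\quad\text{where } a_k=\delta D^kT-1.$$
So $\theta^ka_k\in\mathcal A$. Taking $k=0$ gives $T\in\mathcal A$, and hence every $a_k$ lies in $\mathcal A$.

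The set $\mathcal J=\{a\in\mathcal A\mid\theta a\in\mathcal A\}$ is a two-sided ideal of $\mathcal A$, and it contains $a_1$. Put $b=\theta^{-1}a_{-1}\in\mathcal A$. The elements $b^2$, $\theta b^2=ba_{-1}$ and $\theta^2b^2=a_{-1}^2$ lie in $\mathcal A$. By the cubic equation, so does $\theta^3b^2=\theta a_{-1}^2$. Thus $a_{-1}^2\in\mathcal J$.

In $\mathcal A/\mathcal J$ we have $\delta DT=1$. The quadratic equation for $T$ then gives $T=\delta-\delta^{-1}$ and $D^{-1}=\delta^2-1$. Hence $a_{-1}=\delta^2(\delta^2-2)$ in this quotient. This is a nonzero scalar of square zero, so $\mathcal J=\mathcal A$ and $\theta\in\mathcal A$. Thus $\uu\si_3\subset\uu$. Conjugating in $\langle\si_3,\dots,\si_{n-1}\rangle$, we get $\uu\si_j\subset\uu$ for all $j\geq3$. This proves the claim.

\medskip\noindent\emph{Step 3: $\uu=\m_+$.} Let $N=PAP+\uu$, a right $PAP$-module. For $y\in\g$ and $x\in\uu$ we have $yP\in N$ and
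$$yx=Pyx+(1-P)[y,x]P+x(PyP)\in N.$$
So $\g N\subset N$. Moreover $\si_iP\in N$: this is clear for $i\neq2$, and follows from step 1 for $i=2$. Hence $\si_iPAP\subset N$, and
$$\si_ix=(\si_ix\si_i^{-1})(\si_iP)\in\g N\subset N.$$
Thus $N$ is a left ideal containing $P$. So $N=AP$ and $\m_+\subset\g$. By the anti-automorphism, $\m_-\subset\g$.

\medskip\noindent\emph{Step 4.} Modulo the ideal generated by $1-P$, every $\si_i$ is a scalar. Hence $PAP=KP+\m_-\m_+$, and $I$ is generated as an algebra by $P$, $\m_+$ and $\m_-$. The bracket of any of these generators with $I$ lies in $\m_++\m_-+[\m_+,\m_-]\subset\g$. Now \eqref{goal} follows from \eqref{gen}.

\subsection{From the Lie algebra to the group}
We first check that $I\cap[A,A]=[I,I]$. Let $t_n=\dim A_n/[A_n,A_n]$, and let $p(n)$ be the number of partitions of $n$. We have $\dim H_n/[H_n,H_n]\leq p(n)$ by \cite[\S8.2]{GP}. Since $I=Ae_1e_2A$, the algebra $e_1e_2Ae_1e_2\simeq A_{n-2}$ maps onto $I/[I,I]$. Therefore
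$$t_n\leq p(n)+\dim I/(I\cap[A,A])\leq p(n)+\dim I/[I,I]\leq p(n)+t_{n-2}.$$
As $t_1=1$ and $t_2=3$, this gives $t_n\leq\sum_fp(n-2f)$. The right-hand side is the generic value of $t_n$, so the reverse inequality holds by semicontinuity. All the inequalities above are thus equalities, which proves the claim.

Let $Z$ be the kernel of $\pi$ on $(A^\times,A^\times)$. Its Lie algebra is $I\cap[A,A]=[I,I]$. Its image in $(A/\rad A)^\times$ lies in $\prod\SL(V)$, the product over the simple modules not factoring through $H_n$, and $Z^\circ$ maps onto this product. The kernel of this map is unipotent, hence connected. So $Z$ is connected, and by \eqref{goal} it lies in the closure of $B_n'$. This closure lies in $(A^\times,A^\times)$ and maps onto $G_0$, so (ii) holds. Since $A\to H_n\times\prod\End(V_i)$ is onto, (ii) implies (iii).

\subsection{Failure of (iii) for exceptional parameters}
We use the symmetry $s\mapsto-s^{-1}$ to fix one value of $\al$ in each of (E2)--(E5).

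(E1) The assignment $\si_i\mapsto-\si_i^{-1}$ defines an anti-automorphism of $A_n$ fixing $e_1$. So $V^\dagger=V^*\otimes\epsilon$ is an $A_n$-module whenever $V$ is. For large $n$, $A_{n-2}$ has a simple module of dimension $\geq3$, for instance a constituent of the Burau representation. Hence $A_n$ has a simple module $V$ of dimension $\geq3$ with $e_1V\neq0$. If $V\simeq V^\dagger$, then $B_n'$ preserves a bilinear form on $V$. Otherwise (iii) fails for the pair $V,V^\dagger$. From now on we assume $\al^2\neq-1$.

(E2) Here $\al=s$ and $s^2\neq-1$, so $\Delta$ is simple. It is a constituent of $Y_3$, so its closure is virtually abelian.

(E3) Here $\al=s^3$ and $d=-s-s^{-1}\neq0$. Choose a simple $TL_m(d)$-module of dimension $\geq2$; one exists for $m=3$ or $m=4$. Choose simple $TL_{m+2}(d)$-modules $U,W$ such that $u_1U$ is this module and $u_1W$ is the one-dimensional module with all $u_i=0$. Then $U\boxtimes W$ has a constituent $V$ with $\dim e_1V\geq2$. The action of $B_{m+2}'$ on $V$ factors through $G_0$, so (iii) fails.

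(E4) Here $\al=-s^3$. If $s^4$ has order $4$, $6$ or $10$, then $\si_1$ has projective order $4$, $3$ or $5$ on the simple $2$-dimensional Temperley-Lieb module of $B_3$. The projective image is then finite. If $s^4=-1$, the simple $4$-dimensional $TL_5(0)$-module is a twist of the reduced Burau representation at $-1$, which is symplectic.

(E5) Here $\Delta$ is simple. An irreducible $3$-dimensional representation of $B_3$ is determined by the eigenvalues of $\si_1$ \cite{TW}. So $\Delta$ is a twist of a representation of the quotient $\PSL_2(7)$ of $B_3$.

This completes the proof of theorem \ref{main}.\qed

\section{Proof of theorem \ref{curves}}

We keep the hypotheses of the theorem. They imply that $\delta\neq0$, that $X$ has three elements, and that exactly one of (E1)--(E3) holds. The algebras $H_m$ for $m\leq7$ and $A_3$ are semisimple. The simple $A_3$-modules are $\Delta$, $[3]$, $[2,1]$ and $[1^3]$, and the restriction of $V$ to $A_3$ contains $\Delta$.

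The description in (b) is clear. For (c), choose $r$ with $r^2=s$. The pair $(r,-r^3)$ is not exceptional, and $TL_n(-s-s^{-1})$ is a quotient of $BMW_n(r,-r^3)$. By theorem \ref{main}, $B_n'$ is dense in $\SL(U)$, and in $\SL(U)\times\SL(W)$ if $U\not\simeq W$. This gives the description in (c).

\subsection{Reduction to a simple Lie algebra}

\begin{prop}\label{reduce}
The Lie algebra $\g(V)$ is simple and irreducible, unless $V$ is of type {\rm(b)}, or $\al=s^3$ and $V\simeq U\boxtimes W$.
\end{prop}
\begin{proof}
\emph{The cases $\al^2=-1$ and $\al=s^3$.} The set $X$ contains no coset of a nontrivial $\mu_k$. So $V$ and $\Delta$ are primitive, and the projective image is infinite by proposition \ref{B3}(1).

Suppose that case (2) of lemma \ref{simple} occurs. Then $y^2=-s^{\pm2}$ if $\al^2=-1$, and $y=-s^{\pm2}$ if $\al=s^3$. So $B_3$ acts on $U$ and $W$ through semisimple Hecke algebras. Each of them has a $2$-dimensional constituent, since otherwise $\si_1=\si_2$ on it and the image of $B_n$ is cyclic. The tensor product of these two constituents contains a character on which $\si_1$ acts by the middle term $aby$ of the progression.

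If $\al^2=-1$, this term is $\al^{-1}$, and $A_3$ has no such character. If $\al=s^3$, rescale so that $U$ and $W$ are $H_n$-modules and $\si_i$ acts on $V$ by $s^{-1}\si_i\otimes\si_i$. If $U$ or $W$ contained $[1^3]$, then $V$ would contain a simple $2$-dimensional $B_3$-module with eigenvalues $-s^{-1},s^{-3}$. No such $A_3$-module exists. So $U$ and $W$ are Temperley-Lieb modules, and $V\simeq U\boxtimes W$.

\emph{The case $\al=s$.} Now $X=\{s,\pm s^{-1}\}$. Suppose that $V$ is imprimitive, with blocks of dimension $d$. The cycles of $\si_1$ on the blocks have length $\leq2$, so the blocks are permuted through $\mathfrak S_n$. Each pair of blocks exchanged by $\si_1$ contributes $d$ to the multiplicity of the eigenvalue $s^{-1}$.

In any $A_3$-module, this multiplicity equals that of $\Delta$. Comparing dimensions, we see that $\mathfrak S_3$ has no orbit of size $2$ or $6$ on the blocks. We also see that an orbit of size $3$ spans $\Delta^{\oplus d}$, and that $\si_1$ acts by $s$ on its fixed block.

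By transitivity, a block fixed by $(1\,2)$ is moved by some $(2\,k)$ with $k\geq3$. Conjugating in $\langle\si_3,\dots,\si_{n-1}\rangle$, we may take $k=3$. So $\si_1$ acts by $s$ on every block that it fixes. The restriction of $V$ to $A_3$ therefore involves only $\Delta$ and $[3]$. Hence the core of $V$ is $[m]$ for some $m\geq0$, or $[1,1]$. Each of these occurs in the corresponding $Y_m$. By exactness, $V$ is a constituent of $Y_n$, that is, of type (b).

Now let $V$ be primitive, and suppose that its projective image is finite. Two conjugates of $\si_1^2$ both satisfy the quadratic equation with roots $s^{\pm2}$. So the group they generate has irreducible constituents of dimension $\leq2$, and dimension $2$ is excluded by lemma \ref{two}. Hence they commute. The conjugates of $\si_1^2$ then generate an abelian normal subgroup that is not scalar, contradicting primitivity. So lemma \ref{simple} applies. Its case (2) is impossible, since $X$ is not a geometric progression.
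\end{proof}

If $\al=s$ and $V$ is not of type (b), corollary \ref{three} applied to $\si_1$ now gives $\g(V)=\gsl(V)$.

The image $\bar\g$ of $\g$ in $A_n/\rad A_n$ is reductive. When $\g(V)$ is simple, let $\s(V)$ be the unique simple ideal of $\bar\g$ acting nontrivially on $V$. It is stable under $B_n$.

\begin{lemma}\label{indep}
If $\g(V)$ is $\gsl(V)$, or if $\al^2=-1$ and $\g(V)$ is $\gso(V)$ or $\gsp(V)$, then $\s(V)$ acts trivially on the simple $H_n$-modules and on the modules of type {\rm(b)} or {\rm(c)}.
\end{lemma}
\begin{proof}
On $\s(V)\simeq\g(V)$, the operator $\Ad\si_1$ has the eigenvalue $s\al$. On the endomorphisms of an $H_n$-module its eigenvalues lie in $\{1,-s^{\pm2}\}$, which does not contain $s\al$. So $\s(V)$ acts trivially on simple $H_n$-modules, and hence on those of type (c). On a module of type (b), $\g$ acts through an abelian Lie algebra.
\end{proof}

\subsection{The case $\al^2=-1$}\label{ii}
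If $n=3$, or if $n=4$ and the core is empty, then $V$ restricts to $\Delta$ and $V\simeq V^\dagger$. By proposition \ref{reduce}, $\g(V)=\gso_3$.

In all other cases, $\si_3$ has the eigenvalue $s$ or $-s^{-1}$ on $e_1V$. So the restriction of $V$ to $A_4$ has a constituent with core $[2]$ or $[1,1]$. The modules $S_4([2])$ and $S_4([1,1])$ are simple. Indeed, any other constituent would be an $H_4$-module, and by \eqref{twist} $z_4$ acts on these two modules by $-s^{\pm2}$, but on simple $H_4$-modules by $1$, $s^{\pm4}$ or $s^{\pm12}$. They have dimension $6$ and are exchanged by $\dagger$.

By the branching rule, the restriction of $V$ to $A_3$ thus contains $\Delta$, $[2,1]$, and at least one of $[3]$, $[1^3]$. On these four modules $z_3$ acts by $-1$, $1$, $s^6$ and $s^{-6}$. The ten numbers $\pm s^{6j}$ with $|j|\leq2$ are distinct. By \eqref{ratio}, $\g(V)$ is normalized by the operators acting on the $\eta s^{6j}$-eigenspace of $z_3$ (with $\eta=\pm1$) by $\eta$ and by $(-1)^j$ respectively. Proposition \ref{klein} now shows that $\g(V)$ is $\gsl(V)$, $\gso(V)$ or $\gsp(V)$.

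The last two cases occur exactly when $V\simeq V^*\otimes\chi$ for some character $\chi$. Comparing spectra forces $\chi=\epsilon$. In that case $B_n$ acts by similitudes, so $G(V)$ is $\SO(V)$ or $\Sp(V)$. Moreover $\dim V\geq12$, since $V$ then contains both $S_4([2])$ and $S_4([1,1])$.

\subsection{The case $\al=s^3$}\label{cube}
Let $\Lambda=\{[1^5],[2,1^3],[2,2,1]\}$.

\begin{lemma}\label{core}
If $V$ is not of type {\rm(c)}, its core is an $H_m$-module with $m\geq5$ whose restriction to $H_5$ contains an element of $\Lambda$.
\end{lemma}
\begin{proof}
By \cite{DJ}, the core is a quotient of a Specht module $\la\vdash m$. This Specht module is generated by a vector on which the generators of the Young subalgebra of the conjugate partition $\la'$ act by $-s^{-1}$. If $\la_1'+\la_2'\geq5$, the core thus contains a sign vector for some $H_a\otimes H_b\subset H_5$ with $a+b=5$. So it has an $H_5$-constituent with at most two columns, that is, an element of $\Lambda$.

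Otherwise $\la$ has at most two rows, or is $[m-2,1,1]$ or $[1^4]$. In the first case the core is a Temperley-Lieb module. In the other two it is a constituent of $\Lambda^2U\subset U\boxtimes U$, with $U=[m-1,1]$ or $U=[2,2]$. So the core is always a constituent of some $U\boxtimes W$ with $U,W$ simple. Since $e_1(U\boxtimes W)=u_1U\boxtimes u_1W$, exactness shows that $V$ is of type (c).
\end{proof}

\begin{lemma}\label{seven}
For $\la\in\Lambda$, the module $L=S_7(\la)$ is simple and $\g_7(L)=\gsl(L)$. The ideal $\s(L)$ acts trivially on all other simple $A_7$-modules.
\end{lemma}
\begin{proof}
By \eqref{twist} and the branching rule, the eigenvalues of $z_7$ and $z_6$ on $L$ are the powers $s^{2k}$ with the following exponents $k$.
$$
\begin{array}{c|c|c|l}
\la&\dim L&z_7&z_6\\ \hline
{[1^5]}&21&-13&-9,\ -15\ \ (\text{the latter with multiplicity }1)\\
{[2,1^3]}&84&-8&-9,\ -5,\ -3\\
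{[2,2,1]}&105&-5&-5,\ -3,\ 0
\end{array}
$$
On the simple $H_7$-modules, the exponents of $z_7$ are $0,\pm1,\pm3,\pm6,\pm7,\pm9,\pm14,\pm21$. These differ from $-13,-8,-5$ by nonzero integers of absolute value at most $34$. So $L$ has no constituent factoring through $H_7$. As $e_1L$ is simple, $L$ is simple.

If $L$ were $U\boxtimes W$, then $e_1=u_1\otimes u_1$ would vanish on its core $u_1U\boxtimes u_1W$. One of the two factors would be killed by the $u_i$, so the core would be a Temperley-Lieb module. But $\la$ has more than two rows. Hence $\g_7(L)$ is simple and irreducible, by proposition \ref{reduce}.

In the last two rows of the table, corollary \ref{three} applied to $z_6$ gives $\gsl(L)$. In the first row, let $f$ be the rank one spectral projector of $z_6$. Since $s^{24}\neq1$, the Lie algebra $\g_7(L)$ is graded by $\mathrm{ad}\,f$. By irreducibility and the Poincar\'e-Birkhoff-Witt theorem, its component in $\Hom(fL,\ker f)$ is that whole space. The same holds dually for $\Hom(\ker f,fL)$. These two spaces generate $\gsl(L)$.

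By lemma \ref{core}, every simple $A_7$-module other than these three factors through $H_7$ or is of type (c). Lemma \ref{indep} applies to it. The three ideals $\s(L)$ are distinct because their dimensions differ.
\end{proof}

Now let $V$ be any module not of type (c). By lemma \ref{core} and exactness, its restriction to $A_7$ has a constituent $L$ as in lemma \ref{seven}. Lifting $\s(L)$ to a Levi subalgebra of $\g_7$, we find a copy of $\SL(L)$ in the closure of $B_7'$. Under this group, every $A_7$-module is a sum of copies of $L$ and of the trivial module.

The elements $\mathrm{diag}(-1,-1,1,1,1,\dots)$ and $\mathrm{diag}(1,1,-1,-1,1,\dots)$ of $\SL(L)$ have exactly three joint eigenspaces on $V$. So proposition \ref{klein} applies to $\g(V)$. As $V$ is not self-dual under $\SL(L)$, we conclude that $\g(V)=\gsl(V)$. The same observation shows that no twist of $V^*$ is an $A_n$-module.

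\subsection{Direct sums}
Let $V_0,\dots,V_k$ be as in the theorem, and suppose that $\s(V_i)=\s(V_j)$ with $i,j\geq1$. The Lie algebras found above are $\gsl_d$ with $d\geq3$, $\gso_3$, and $\gso_d$ or $\gsp_d$ with $d\geq12$. There are no isomorphisms between different members of this list, and for each of them the natural module is unique up to duality. By Schur's lemma, $V_j$ is therefore $V_i\otimes\chi$ or $V_i^*\otimes\chi$ for some character $\chi$.

In the first case, comparing spectra gives $\chi=1$. The second case is impossible for $\al=s$, because $X$ is not a geometric progression, and for $\al=s^3$, by \S\ref{cube}. For $\al^2=-1$ it forces $\chi=\epsilon$. Hence $i=j$.

So the ideals $\s(V_1),\dots,\s(V_k)$ are distinct. By lemma \ref{indep} they act trivially on the constituents of $V_0$, so their lifts to a Levi subalgebra of $\g$ act trivially on $V_0$. The groups $G(V_i)$ for $i\geq1$ are connected. It follows that $G(V_0\oplus\dots\oplus V_k)$ contains $1\times G(V_1)\times\dots\times G(V_k)$. It also maps onto $G(V_0)$, and the theorem is proved.\qed

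\end{document}
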